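\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsfonts,amsthm}

\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\inner}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Approximation of non-boolean 2CSP by exponential weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kindler, Kolla and Trevisan that
Max 2CSP-$R$, the maximum constraint satisfaction problem with two variables per
constraint and $R$ values per variable, has a polynomial time
$\Omega\left(\frac 1R\log R\right)$ approximation. The ratio we obtain is
$\frac{\ln R}{16R}$, for every $R\geq 2$.

The original proof rounds a semidefinite program with Gaussian thresholds, and
rests on estimates of conditional Gaussian tails. We replace the thresholds by
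exponential weights. The analysis then involves only a second and a third moment,
both of which have exact formulas.
\end{abstract}

\section{Introduction}

An instance of Max 2CSP-$R$ consists of variables $X_1,\ldots,X_n$ over an
alphabet $\Sigma$ of size $R\geq2$, and a list of constraints, each an arbitrary
predicate of two distinct variables. One seeks an assignment satisfying as many
constraints as possible. Max Cut and Unique Games are special cases.

Kindler, Kolla and Trevisan \cite{KKT16} gave a randomized polynomial time
algorithm with approximation ratio $\Omega(\log R/R)$, improving on the ratio
$1/R$ of Serna, Trevisan and Xhafa \cite{STX98}. They also deduced from the work
of Khot et al.\ \cite{KKMO07} that this order is optimal under the Unique Games
Conjecture. (A proof of the conjecture has recently been announced \cite{O26}.
Nothing below depends on it.)

We prove their approximation guarantee with a simpler rounding of the same
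semidefinite program (SDP). As in \cite{KKT16}, the guarantee is relative to the
SDP value and holds for each constraint separately. Our constant is explicit, and
the only property of the normal distribution that we use is the formula for its
moment generating function.

The main theorem of \cite{KKT16} is phrased as a statement about their particular
rounding rule. For completeness, the Appendix gives a short analysis of that rule
as well. Our main proof does not use it.

\subsection{Other related previous work}

\subsubsection*{Constraints of larger arity}

Manurangsi, Nakkiran and Trevisan \cite{MNT22} obtain ratio
$\Omega(\log R/R^{k-1})$ for constraints of any fixed arity $k$, using the
algorithm of \cite{KKT16} as a black box. Makarychev and Makarychev \cite{MM14}
obtain ratio $\Omega(k/R^{k-1})$ when $k=\Omega(\log R)$. Neither result reproves
the theorem for $k=2$, and we know of no earlier proof of it other than the
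original.

\subsubsection*{Exponentials of Gaussians}

The random factor in our weights is the density of a shifted Gaussian relative to
a centered one. Shifted Gaussians were used by Barak et al.\ \cite{BHHRRS08}, and
then by Steurer \cite{S10}, to turn SDP vectors into nonnegative functions when
rounding parallel repetitions of nearly satisfiable unique games. The same factors
are known in machine learning as positive random features, and our identity
\eqref{eq.second} appears in \cite[Lemma 1]{C21}. For boolean Max $k$CSP, Bakshi
\cite{B26} softens hyperplane rounding with independent noise, proves a lower
bound of exponential form, and compares it with a linear function, much as we do
in Lemma~\ref{lem.lower}. What we add is Lemma~\ref{lem.upper}, which shows that
exponential weights can be normalized at constant cost, even for a constraint
whose SDP value is tiny.

\subsection{Our Techniques}

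The setup is that of \cite{KKT16}. Following \cite{T98}, we split every constraint
into conjunctions $(X_i=a)\wedge(X_j=b)$, one for each pair $(a,b)$ that it
accepts. This changes the value of no assignment. We then solve the following
program, which has a vector $x_{i,a}$ for each variable $X_i$ and each
$a\in\Sigma$:
\begin{equation}\label{sdp}
\begin{array}{cll}
\max & \displaystyle\sum_{(X_i=a)\wedge(X_j=b)}\inner{x_{i,a},x_{j,b}}\\[4mm]
\mbox{s.t.} & \sum_a\norm{x_{i,a}}^2=1 & \forall i\\[1mm]
 & \inner{x_{i,a},x_{i,b}}=0 & \forall i,\ \forall a\neq b.
\end{array}
\end{equation}
An assignment yields a one-dimensional solution of the same value, with $x_{i,a}$
the indicator of $X_i=a$, so \eqref{sdp} is a relaxation. The program of
\cite{KKT16} also requires all inner products to be nonnegative. We round every
feasible solution of \eqref{sdp}, and so in particular every solution of theirs.

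As observed in \cite{KKT16}, choosing $X_i=a$ with probability proportional to
$\norm{x_{i,a}}$ already gives ratio $1/R$. To gain a factor $\log R$, the choices
must be correlated when the vectors point in similar directions. Kindler et al.\
achieve this by putting $a$ on a shortlist for $X_i$ when a Gaussian projection of
$x_{i,a}$ exceeds a threshold. Most of their work goes into showing that the
shortlists stay small after conditioning on two rare events. This takes estimates
of how a Gaussian tail changes when its threshold moves, a bound for a Gaussian
conditioned on a wedge, and a division of the values into three classes.

We instead multiply $\norm{x_{i,a}}$ by the exponential of the Gaussian
projection. The counterpart of conditioning on two events is now multiplying by
two weights. A product of such exponentials is again the exponential of a
Gaussian, so its expectation can be written down exactly.

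We keep the two-lemma plan of \cite{KKT16}, and their use of orthogonality through
Bessel's inequality. Section~\ref{sec.rounding} gives the algorithm and derives
the theorem from the two lemmas, Section~\ref{sec.gauss} computes the moments, and
Sections~\ref{sec.lower} and~\ref{sec.upper} prove the lemmas.

\section{The Rounding Algorithm}\label{sec.rounding}

Given a feasible solution of \eqref{sdp}, write $x_{i,a}=\norm{x_{i,a}}\,u_{i,a}$
with $u_{i,a}$ a unit vector. If $x_{i,a}=0$, take for $u_{i,a}$ a new coordinate
direction. Thus, for each $i$, the vectors $u_{i,a}$ are orthonormal.

\begin{enumerate}
\item Pick a vector $g$ whose coordinates are independent normal variables of mean
$0$ and variance $\frac14\ln R$.
\item Independently for each $i$, give $X_i$ a random value $Z_i$, choosing
$Z_i=a$ with probability proportional to
$\norm{x_{i,a}}\,e^{\inner{g,u_{i,a}}}$.
\end{enumerate}

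Together with solving the SDP, this takes polynomial time.\footnote{As is
customary, we ignore the arbitrarily small loss that comes from solving the SDP
and sampling with finite precision.}

\subsection{Analysis of the Algorithm}

Scaling all weights by the same factor does not affect the algorithm. We set
\[
Y(u):=R^{-1/8}e^{\inner{g,u}},\qquad
w_{i,a}:=\frac{\norm{x_{i,a}}}{2\sqrt R}\,Y(u_{i,a}),\qquad
W_i:=\sum_a w_{i,a}>0,
\]
so that $\Pr[Z_i=a\mid g]=w_{i,a}/W_i$. The first lemma handles the numerators and
the second handles the denominators.

\begin{lemma}\label{lem.lower}
For all $i,j$ and all values $a,b$,
\[ \E[w_{i,a}w_{j,b}]\geq\frac{\ln R}{16R}\,\inner{x_{i,a},x_{j,b}}. \]
\end{lemma}

\begin{lemma}\label{lem.upper}
For all $i,j,k$ and all values $a,b$,
\[ \E[w_{i,a}w_{j,b}W_k]\leq\E[w_{i,a}w_{j,b}]. \]
\end{lemma}

\begin{theorem}[Main]\label{th.main}
For every $R\geq2$, every feasible solution of \eqref{sdp}, all $i\neq j$ and all
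values $a,b$,
\[ \Pr[Z_i=a\wedge Z_j=b]\geq\frac{\ln R}{16R}\,\inner{x_{i,a},x_{j,b}}. \]
Hence, from an optimal SDP solution, the algorithm satisfies in expectation at
least $\frac{\ln R}{16R}$ times the optimal number of constraints.
\end{theorem}

\begin{proof}
For $S,T>0$, the arithmetic-geometric mean inequality for $S$, $T$ and $1/(ST)$
gives
\begin{equation}\label{eq.amgm}
\frac1{ST}\geq 3-S-T.
\end{equation}
Since $Z_i$ and $Z_j$ are independent given $g$,
\[
\Pr[Z_i=a\wedge Z_j=b]
=\E\left[\frac{w_{i,a}w_{j,b}}{W_iW_j}\right]
\geq\E\big[w_{i,a}w_{j,b}\,(3-W_i-W_j)\big]
\geq\E[w_{i,a}w_{j,b}],
\]
where the last step is Lemma~\ref{lem.upper} with $k=i$ and with $k=j$. Now
Lemma~\ref{lem.lower} gives the first assertion, and summing over the constraints
gives the second.
\end{proof}

\section{Gaussian Moments}\label{sec.gauss}

A centered normal variable $N$ of variance $\sigma^2$ has
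$\E e^N=e^{\sigma^2/2}$. Hence $\E e^{\inner{g,y}}=R^{\norm y^2/8}$ for every
vector $y$. For unit vectors $u,v,z$, taking $y=u+v$ and $y=u+v+z$ and expanding
$\norm y^2$, we get
\begin{align}
\E[Y(u)Y(v)]&=R^{\inner{u,v}/4},\label{eq.second}\\
\E[Y(u)Y(v)Y(z)]&=R^{\inner{u,v}/4}\cdot R^{\inner{u+v,z}/4}.\label{eq.third}
\end{align}

\section{Proof of Lemma \protect\ref{lem.lower}}\label{sec.lower}

By \eqref{eq.second} and the inequality $e^t\geq t$, valid for all real $t$,
\[
\E[w_{i,a}w_{j,b}]
=\frac{\norm{x_{i,a}}\norm{x_{j,b}}}{4R}\,R^{\inner{u_{i,a},u_{j,b}}/4}
\geq\frac{\norm{x_{i,a}}\norm{x_{j,b}}}{4R}\cdot
 \frac{\ln R}{4}\,\inner{u_{i,a},u_{j,b}},
\]
and the right-hand side equals $\frac{\ln R}{16R}\inner{x_{i,a},x_{j,b}}$. \qed

\section{Proof of Lemma \protect\ref{lem.upper}}\label{sec.upper}

For $c\in\Sigma$ let $s_c:=\inner{\frac12(u_{i,a}+u_{j,b}),\,u_{k,c}}$. By
\eqref{eq.second} and \eqref{eq.third},
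\[
\E[w_{i,a}w_{j,b}W_k]
=\E[w_{i,a}w_{j,b}]\cdot\sum_c\frac{\norm{x_{k,c}}}{2\sqrt R}\,R^{s_c/2},
\]
so it suffices to show that the sum is at most $1$. The $u_{k,c}$ are orthonormal
and $\frac12(u_{i,a}+u_{j,b})$ has length at most $1$, so $\sum_c s_c^2\leq1$ by
Bessel's inequality. On $[0,1]$ the convex function $s\mapsto R^{s/2}$ lies below
its chord, and therefore $R^{s_c/2}\leq R^{|s_c|/2}\leq 1+\sqrt R\,|s_c|$. It
follows that
\[
\sum_c\frac{\norm{x_{k,c}}}{2\sqrt R}\,R^{s_c/2}
\leq\frac12\sum_c\norm{x_{k,c}}\cdot\frac1{\sqrt R}
+\frac12\sum_c\norm{x_{k,c}}\cdot|s_c|
\leq\frac12+\frac12,
\]
by Cauchy-Schwarz and the constraint $\sum_c\norm{x_{k,c}}^2=1$. \qed

\medskip\noindent
This completes the proof of Theorem~\ref{th.main}.

\begin{thebibliography}{99}

\bibitem{B26} A.~Bakshi.
On the approximability of Boolean Max-$k$-CSP. arXiv:2608.05331, 2026.

\bibitem{BHHRRS08} B.~Barak, M.~Hardt, I.~Haviv, A.~Rao, O.~Regev and D.~Steurer.
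Rounding parallel repetitions of unique games.
In {\em Proc.\ 49th FOCS}, pages 374--383, 2008.

\bibitem{C21} K.~Choromanski et al.
Rethinking attention with Performers.
In {\em Proc.\ ICLR}, 2021. arXiv:2009.14794.

\bibitem{KKMO07} S.~Khot, G.~Kindler, E.~Mossel and R.~O'Donnell.
Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?
{\em SIAM J.\ Comput.}, 37(1):319--357, 2007.

\bibitem{KKT16} G.~Kindler, A.~Kolla and L.~Trevisan.
Approximation of non-boolean 2CSP.
In {\em Proc.\ 27th SODA}, 2016. We refer to the version arXiv:1504.00681.

\bibitem{MM14} K.~Makarychev and Y.~Makarychev.
Approximation algorithm for non-Boolean Max-$k$-CSP.
{\em Theory of Computing}, 10(13):341--358, 2014.

\bibitem{MNT22} P.~Manurangsi, P.~Nakkiran and L.~Trevisan.
Near-optimal NP-hardness of approximating Max $k$-CSP$_R$.
{\em Theory of Computing}, 18(3):1--29, 2022. See also arXiv:1511.06558.

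\bibitem{O26} OpenAI.
The Unique Games Theorem. Preprint, {\tt github.com/openai/math}, September 2026.

\bibitem{STX98} M.~Serna, L.~Trevisan and F.~Xhafa.
The (parallel) approximability of non-boolean satisfiability problems and
restricted integer programming. In {\em Proc.\ 15th STACS}, 1998.

\bibitem{S10} D.~Steurer.
Improved rounding for parallel repeated unique games.
In {\em Proc.\ APPROX-RANDOM}, 2010.

\bibitem{T98} L.~Trevisan.
Parallel approximation algorithms by positive linear programming.
{\em Algorithmica}, 21(1):72--88, 1998.

\end{thebibliography}

\section{Appendix}

\subsection{The shortlist rounding}

Here we show that convexity, Bessel's inequality and \eqref{eq.amgm} also shorten
the analysis of the rounding rule of \cite{KKT16}. Let $\varphi$ be the standard
normal density and let $Q(t):=\int_t^\infty\varphi$. The rule sets
\[
p_{i,a}:=\frac12\left(\frac{\norm{x_{i,a}}}{\sqrt R}+\frac1R\right),\qquad
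t_{i,a}:=Q^{-1}(p_{i,a}),\qquad
L_i:=\{a:\inner{g,u_{i,a}}\geq t_{i,a}\},
\]
where $g$ is now a {\em standard} Gaussian vector. Then, independently for each
$i$ with $L_i$ nonempty, it picks $Z_i$ uniformly from $L_i$.

\begin{theorem}[\cite{KKT16}]
For $i\neq j$, the shortlist rounding satisfies
\[
\Pr[Z_i=a\wedge Z_j=b]\geq\Omega\left(\frac{\log R}{R}\right)\inner{x_{i,a},x_{j,b}},
\]
and so it has approximation ratio $\Omega(\log R/R)$.
\end{theorem}

\begin{proof}
The statement is asymptotic, so let $R\geq5$. We have
$\frac1{2R}\leq p_{k,c}\leq\frac1{\sqrt R}$ and $\sum_cp_{k,c}\leq1$. All
thresholds are at least $\tau:=Q^{-1}(R^{-1/2})>0$, and $\tau^2=\Omega(\log R)$
because $Q(\tau)\geq\varphi(\tau+1)$. Write $u=u_{i,a}$, $v=u_{j,b}$ and
$\rho=\inner{u,v}$. There is nothing to prove unless $\rho>0$. Let $A$ be the
event $a\in L_i\wedge b\in L_j$.

\paragraph{The probability of $A$.}
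This step follows \cite{KKT16}. By symmetry assume $t:=t_{j,b}\leq t_{i,a}$. Write
$\inner{g,v}=\rho\inner{g,u}+\sqrt{1-\rho^2}\,N$, with $N$ standard normal and
independent of $\inner{g,u}$. Both $\sqrt{1-\rho^2}$ and $1-\rho/2$ are at least
$\sqrt{1-\rho}$, so $A$ holds whenever $a\in L_i$ and $N\geq(1-\rho/2)t$. Since
$\varphi$ decreases on $[0,\infty)$ and
$\varphi(t)=\int_t^\infty r\varphi(r)\,dr\geq tQ(t)$,
\[
\Pr[A]\geq p_{i,a}\left(Q(t)+\frac{\rho t}2\,\varphi(t)\right)
\geq p_{i,a}\,p_{j,b}\left(1+\frac{\rho\tau^2}2\right)
\geq\frac1{4R^2}+\frac{\tau^2}{8R}\,\inner{x_{i,a},x_{j,b}}.
\]

\paragraph{The size of the lists.}
Let $h$ be the projection of $g$ on the span of $u$ and $v$; it determines whether
$A$ holds. Fix $k$ and put $y_c:=4|\inner{h,u_{k,c}}|/t_{k,c}$. Given $h$, the
variable $\inner{g,u_{k,c}}$ is normal with mean $\inner{h,u_{k,c}}$ and variance
at most $1$. So if $y_c\leq1$, convexity of $Q$ on $[0,\infty)$ gives
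\[
\Pr[c\in L_k\mid h]\leq Q\big((1-\tfrac{y_c}4)t_{k,c}\big)
\leq p_{k,c}+y_c\,Q\big(\tfrac34t_{k,c}\big)
\leq p_{k,c}+y_c\sqrt{p_{k,c}}
\leq 2p_{k,c}+y_c^2.
\]
Here we used $Q(\frac34r)^2\leq Q(r)$ for $r\geq0$: if two independent standard
normals are both at least $\frac34r$, then their sum divided by $\sqrt2$ is at
least $r$. The bound $2p_{k,c}+y_c^2$ is trivial when $y_c>1$. Summing over $c$
and applying Bessel's inequality,
\[ \E\big[\,|L_k|\ \big|\ h\big]\leq2+16\norm h^2/\tau^2. \]
As $h$ is a standard Gaussian in at most two dimensions,
$\E e^{\norm h^2/4}\leq2$. By Jensen's inequality,
$\E[\norm h^2\mid A]\leq4\ln(2/\Pr[A])\leq4\ln(8R^2)$. Hence
\[ \E\big[\,|L_k|\ \big|\ A\big]\leq U:=2+64\ln(8R^2)/\tau^2=O(1). \]

\paragraph{Conclusion.}
By \eqref{eq.amgm} with $S=|L_i|/U$ and $T=|L_j|/U$,
\[
\Pr[Z_i=a\wedge Z_j=b]
=\Pr[A]\cdot\E\left[\frac1{|L_i|\,|L_j|}\ \middle|\ A\right]
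\geq\frac{\Pr[A]}{U^2}
\geq\frac{\tau^2}{8U^2R}\,\inner{x_{i,a},x_{j,b}}. \qedhere
\]
\end{proof}

\end{document}
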